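\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The sharp QNEC for loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp form of the Quantum Null Energy Condition (QNEC) for every state of finite relative entropy on a loop group net. The second derivative of the relative entropy is bounded below by an explicit quadratic expression in the current and in the derivative of the entanglement entropy, and we classify the states for which equality holds. Without the current term the result holds on every conformal net, where it is Wall's conformal QNEC. We also extend irreducible positive energy representations of $LG$ to the critical group $H^{1/2}(S^1,G)$, and we compute on every interval the relative entropy of the state defined by any path which is locally of class $H^{1/2}$.
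\end{abstract}

{\bf Keywords:} Loop Group, Conformal Net, Relative Entropy, Quantum Null Energy Condition

{\bf MSC2020:} primary 81T05, 81T40; secondary 22E67

\section{Introduction}

On a chiral conformal net $\A$ with vacuum $\omega$, the Quantum Null Energy Condition (QNEC) for a state $\varphi$ is the convexity of
\begin{equation}\label{eq:S}
S(t)=S_{\A(t,\infty)}(\varphi\Vert\omega)\,.
\end{equation}
Ceyhan and Faulkner \cite{CF} proved it under a finite energy assumption (see also \cite{HL}), and Faulkner \cite{F} has recently removed that assumption. On the level $\ell$ net of a loop group, Panebianco \cite{P2} showed that $S''=\frac{\ell}{2}|\gamma'|^2$ if $\varphi$ is created from the vacuum by a loop $\gamma$ of class $H^3$; the published version also treats solitonic states. Similar formulas are known for the $U(1)$-current \cite{L} and for states created by diffeomorphisms \cite{H,P1}.

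We show that such formulas are the cases of equality in an inequality which holds for all states. Assume only that $S(0)<\infty$. We prove that $\varphi$ then has a current density $j$ and an energy $p(t)$ to the right of $t$, both locally square integrable, and that on $(0,\infty)$
\begin{equation}\label{eq:main}
S''\ \geq\ \frac{6}{c}\,\sigma^2+\frac{2\pi^2}{\ell}\,|j|^2\,,\qquad \sigma=-S'-2\pi p\,,
\end{equation}
where $c$ is the central charge. The inequality cannot be improved: each admissible pair $(\sigma,j)$ is realized with equality by exactly one state (Theorem \ref{thm:main}). For coherent states we obtain the formula of \cite{P2} for every path which is locally $H^{1/2}$, and the entropy turns out to be finite exactly on a weighted $H^1$ class (Theorem \ref{thm:coh}).

The function $\sigma$ is the derivative of the vacuum subtracted entanglement entropy $\Sigma$ of \cite{Cas}, whenever the latter makes sense. Without the current, \eqref{eq:main} therefore reads $2\pi\langle T\rangle\geq\Sigma''+\frac6c(\Sigma')^2$. This inequality is due to Wall \cite{W}, who derived it from the QNEC and the formal transformation law of the entanglement entropy. It has a holographic derivation \cite{KL}, its holographic saturation is studied in \cite{EG}, and for general states it is still used as an assumption \cite{KD}. We know of no earlier rigorous proof. We follow Wall's idea of applying the QNEC to transformed states, and we take the convexity theorem of \cite{F} as an input. The main new step is an exact formula for the change of the relative entropy of an arbitrary state under loops and diffeomorphisms (Proposition \ref{prop:change}).

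\medskip

Let us fix the notation. The group $G$ is a compact, simple and simply connected group of unitary matrices, with Lie algebra $\g_0$, complexified Lie algebra $\g$, highest root $\theta$ and dual Coxeter number $h^\vee$. The invariant form is normalized by $\langle\theta,\theta\rangle=2$. On $\g_0$ we use the scalar product $X\cdot Y=-\langle X,Y\rangle$, and $|\gamma'|$ stands for $|\gamma'\gamma^{-1}|$. We identify $S^1$ with $\R\cup\{\infty\}$, with coordinate $u$, and a vector field $f\partial_u$ with the function $f$.

Let $\pi$ be the vacuum Positive Energy Representation (PER) of $LG=C^\infty(S^1,G)$ at level $\ell\geq1$. We denote by $\A$ its net, by $\Omega\in\hi$ the vacuum vector and by $\D$ the space of smooth vectors for $L_0$. The current is $J(X)=-i\pi(X)$, and the stress tensor $T$ is normalized so that $T(1)$ generates translations. We use the following standard facts \cite{GW,TL,GF,CW,FH}.

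\begin{enumerate}[(N1)]
\item The local algebras are factors with cyclic and separating vector $\Omega$. Each $\A(I)$ is generated by the $\A(I_0)$ with $I_0\Subset I$, and $\bigcap_t\A(t,\infty)=\C$. The representation $\pi$ extends to a projective representation $U$ of $LG\rtimes\mathrm{Diff}_+(S^1)$ which preserves $\D$ and acts covariantly on $\A$. If $g$ is trivial outside $I$ then $U(g)\in\A(I)$. M\"obius maps and constant loops fix $\omega$.
\item For a smooth vector field $f$ on $S^1$ and $X\in L\g_0$, the operator $T(f)+J(X)$ is essentially self-adjoint on $\D$ and has zero vacuum expectation. Its closure $\Theta(f,X)$ is affiliated with $\A(I)$ if $f$ and $X$ are supported in $I$. The modular operator of $(\A(0,\infty),\Omega)$ is $\Delta=e^{-K}$, with $K=2\pi T(u)$.
\item Let $\gamma\in LG$, and let $\rho$ be an increasing diffeomorphism of $\R$ which agrees with an affine map outside a compact set. Put $\rho_*f=(\rho'f)\circ\rho^{-1}$ and $\{\rho\}=\tau'-\tau^2/2$, where $\tau=\rho''/\rho'$. On $\D$,
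\begin{align*}
\Ad U(\rho)\,T(f)&=T(\rho_*f)-\frac{c}{24\pi}\int f\{\rho\}\,du\,,\\
\Ad U(\rho)\,J(X)&=J(X\circ\rho^{-1})\,,\\
\Ad U(\gamma)\,T(f)&=T(f)+J(f\gamma'\gamma^{-1})+\frac{\ell}{4\pi}\int f|\gamma'|^2du\,,\\
\Ad U(\gamma)\,J(X)&=J(\gamma X\gamma^{-1})+\frac{\ell}{2\pi}\int\gamma^{-1}\gamma'\cdot X\,du\,.
\end{align*}
\item If $0\leq f\in C_c^\infty(\R)$ then $T(f)$ is bounded below \cite{FH}.
\end{enumerate}

A \emph{locally normal state} on an interval $I$ is a compatible family of normal states on the algebras $\A(I_0)$, $I_0\Subset I$. Vector states in any PER of level $\ell$, and in any soliton of $\A$, are of this kind on every half-line.

\section{Sobolev loop groups}

Let $H^{1/2}(S^1,G)$ be the set of measurable maps $S^1\to G$ whose matrix entries are in $H^{1/2}$, with the topology of the $H^{1/2}$ norm. This norm is equivalent to the $L^2$ norm plus the $L^2$ norm of the difference quotient. Dominated convergence then shows that multiplication is continuous on uniformly bounded subsets of $H^{1/2}$, so $H^{1/2}(S^1,G)$ is a topological group. The subgroup $LG$ is dense: one mollifies and then projects onto $G$ \cite{BN}.

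In \cite{P2}, PERs are extended to $H^{3/2}(S^1,G)$, and to $H^s$ with $s>1/2$ when $G=SU(n)$. The role of the exponent $1/2$ is classical \cite{PS,Pi}, and the next theorem may well be known to experts. We include a proof because it determines the natural class of coherent states.

\begin{thm}\label{thm:ext}
Every irreducible PER of $LG$ extends uniquely to a continuous projective representation of $H^{1/2}(S^1,G)$. Conversely, let $\pi$ be a vacuum representation of level $\ell\geq1$. If $\gamma_n\in LG$ converge almost everywhere to $\gamma$ and $\pi(\gamma_n)$ converges in $PU(\hi)$, then $\gamma\in H^{1/2}(S^1,G)$.
\end{thm}

\begin{proof}
Let $\pi_{\ell,\lambda}$ be the irreducible PER of level $\ell$ and highest weight $\lambda$, where $\lambda$ is dominant integral and $\langle\lambda,\theta\rangle\leq\ell$. Let $v$ be a unit highest weight vector, and put $m_{\ell,\lambda}(\gamma)=|(v|\pi_{\ell,\lambda}(\gamma)v)|\leq1$. A tensor product of highest weight vectors generates an irreducible PER, so
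\begin{equation}\label{eq:mult}
m_{\ell+\ell',\lambda+\lambda'}=m_{\ell,\lambda}\,m_{\ell',\lambda'}\,.
\end{equation}

We recall the fermionic construction \cite{PS,Wa}. Let $V$ be a unitary $G$-module with $\tr_V(XY)=k\langle X,Y\rangle$, let $M_\gamma$ be multiplication by $\gamma$ on $L^2(S^1,V)$, and let $P$ be the Hardy projection. The second quantization of $M_\gamma$ is a PER of level $k$ with zero energy space $\Lambda V$. Since $\Vert[P,M_\gamma]\Vert_2^2=\sum_n|n|\Vert\hat\gamma_n\Vert_2^2$, Segal's criterion shows that it is continuous in the $H^{1/2}$ topology.

Take $V=\g$, so that $k=2h^\vee$. The wedge product of the positive root vectors is a highest weight vector, whose weight $\kappa$ is the sum of the positive roots. Hence $m_{2h^\vee,\kappa}(\gamma)\to1$ as $\gamma\to e$ in $H^{1/2}$. We have $\langle\kappa,\alpha^\vee\rangle=2$ for every simple coroot, and $\langle\kappa,\theta\rangle=2h^\vee-2$. So for large $N$ the pair $(2Nh^\vee-\ell,N\kappa-\lambda)$ labels a PER, and \eqref{eq:mult} gives $m_{\ell,\lambda}\geq m_{2h^\vee,\kappa}^N$.

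Now let $\gamma_n\to e$ in $H^{1/2}$, with $\gamma_n\in LG$. For each $\eta\in LG$ we get $m_{\ell,\lambda}(\eta^{-1}\gamma_n\eta)\to1$. Thus $\pi_{\ell,\lambda}(\gamma_n)$ asymptotically fixes the ray of $v_\eta=\pi_{\ell,\lambda}(\eta)v$. Choose unitary lifts $W_n$ with $W_nv\to v$. If $W_nv_\eta\to v_\eta$ and $(v_\eta|v_\zeta)\neq0$, then $W_nv_\zeta\to v_\zeta$. Since $LG$ is connected and the $v_\eta$ are total, $W_n\to1$ strongly. So $\pi_{\ell,\lambda}$ is a continuous homomorphism from a dense subgroup of $H^{1/2}(S^1,G)$ to the projective unitary group. The latter is Polish, hence complete in its two-sided uniformity, and the extension follows.

For the converse take $V$ faithful. The Fock vacuum has weight $0$, and $m_{k,0}(\eta)^2=\det(1-Q^*Q)\leq e^{-\Vert Q\Vert_2^2}$, where $Q=(1-P)M_\eta P$. Multiplying this by the same estimate for $\eta^{-1}$ and using \eqref{eq:mult}, we find
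\[
m_{\ell,0}(\eta)^{4k}=m_{k,0}(\eta)^{4\ell}\leq\exp\Big(-\ell\sum_n|n|\Vert\hat\eta_n\Vert_2^2\Big).
\]
There is $n_0$ such that $m_{\ell,0}(\gamma_{n_0}^{-1}\gamma_n)\geq1/2$ for $n\geq n_0$. Hence $\gamma_{n_0}^{-1}\gamma_n$ is bounded in $H^{1/2}$, and Fatou's lemma gives $\gamma\in H^{1/2}$.
\end{proof}

Let $\gamma\in H^{1/2}_\loc(I,G)$ and $I_0\Subset I_1\Subset I$. By reflection, $\gamma|_{I_1}$ extends to a loop $\tilde\gamma\in H^{1/2}(S^1,G)$. We define $\omega_\gamma$ on $\A(I_0)$ as the vector state of $\pi(\tilde\gamma)\Omega$. A loop which is trivial on $I_1$ is a limit of smooth loops which are trivial on $I_0$, so it is represented in $\A(I_0)'$. Therefore $\omega_\gamma$ is a well defined locally normal state on $I$. If $\gamma_n\to\gamma$ in $H^1_\loc$, then $\omega_{\gamma_n}\to\omega_\gamma$ in norm on each $\A(I_0)$.

\section{Relative entropy and QNEC}

Let $\varphi$ be a normal state on a von Neumann algebra in standard form, with vector $\Phi$ in the natural cone, and let $\psi$ be a normal positive functional. Araki's relative entropy is $S(\varphi\Vert\psi)=-(\Phi|\log\Delta_{\psi,\varphi}\Phi)$. It is monotone in the algebra, jointly lower semicontinuous, and continuous along increasing families of algebras. For states, $\Vert\varphi-\psi\Vert^2\leq2S(\varphi\Vert\psi)$. We refer to \cite{A,OP} for these facts.

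For a locally normal state on $I$ we put $S_I(\varphi\Vert\omega)=\sup_{I_0\Subset I}S_{\A(I_0)}(\varphi\Vert\omega)$. If this is finite, monotonicity gives $-\varphi(x)\log\omega(x)\leq S_I(\varphi\Vert\omega)+\log2$ for every $x\in\A(I_0)$ with $0\leq x\leq1$. Then $\varphi$ is strongly continuous on the unit ball of $\bigcup\A(I_0)$, and by Kaplansky's theorem it extends to a normal state on $\A(I)$ with the same relative entropy. So states of finite relative entropy may always be regarded as normal.

In this section $\M=\A(0,\infty)$, and entropies without a subscript refer to $\M$. The following result is proved in \cite[Theorem 1]{F} for every half-sided modular inclusion. It applies to $\A(1,\infty)\subset\M$ by (N2).

\begin{thm}[Faulkner]\label{thm:F}
If $\varphi$ is a normal state on $\M$ with $S(0)<\infty$, then the function \eqref{eq:S} is non-increasing, convex and continuous on $[0,\infty)$, and it is of class $C^1$ on $(0,\infty)$.
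\end{thm}

\begin{lem}\label{lem:decay}
If $S(0)<\infty$ then $S(t)\to0$ as $t\to\infty$. Hence $S''$ is a positive measure without atoms, and $S(t)=\int_t^\infty(u-t)\,S''(du)$ for $t\geq0$.
\end{lem}

\begin{proof}
Weak cluster points of a bounded family $x_t\in\A(t,\infty)$ are scalars. So the norm of $\varphi-\omega$ on $\A(t,\infty)$ tends to $0$, and the natural cone vectors $\Phi_t$ of $\varphi$ on these algebras tend to $\Omega$. Let $\mu_t$ be the spectral measure in $\Phi_t$ of the operator $\Delta_{\omega,\varphi}$ of $\A(t,\infty)$. Then $\int x\,d\mu_t\leq1$ and $\int\sqrt x\,d\mu_t=(\Omega|\Phi_t)\to1$, so $\mu_t\to\delta_1$ weakly. Now
\[
S(t)=\int_0^\infty F_t(\lambda)\,d\lambda\,,\qquad F_t(\lambda)=\int\frac{d\mu_t(x)}{x+\lambda}-\frac1{1+\lambda}\,.
\]
Here $F_t\geq0$ by Jensen's inequality, and $F_t\leq F_0$ because these resolvent quasi-entropies are monotone in the algebra \cite{OP}. Since $F_t\to0$ pointwise, dominated convergence applies. The last statement follows from Theorem \ref{thm:F}.
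\end{proof}

\subsection{Unbounded perturbations}

We recall Araki's perturbation theory \cite{A}, \cite[Chapter 12]{OP}. If $\psi$ is a faithful normal positive functional and $k=k^*\in\M$, there is another such functional $\psi^k$ with
\[
\log\Delta_{\psi^k,\omega}=\log\Delta_{\psi,\omega}+k\,,\qquad S(\varphi\Vert\psi^k)=S(\varphi\Vert\psi)-\varphi(k)\,,\qquad\psi^k(1)\leq\psi(e^k)\,,
\]
for all normal states $\varphi$. The next lemma is a variant of Donald's extension to semibounded perturbations \cite{D}. Expectations of semibounded operators are defined by the spectral theorem.

\begin{lem}\label{lem:pert}
Let $\psi_0,\psi_1$ be faithful normal states on $\M$, and put $K_i=-\log\Delta_{\psi_i,\omega}$. Let $h$ be self-adjoint, bounded below and affiliated with $\M$. Suppose that $\D$ is a core for $K_0$ and $K_1$, that it lies in the domain of $h$, and that $K_1=K_0+h$ on $\D$. Then, for every normal state $\varphi$,
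\[
S(\varphi\Vert\psi_1)=S(\varphi\Vert\psi_0)+\varphi(h)\quad\text{in }[0,\infty]\,.
\]
\end{lem}

\begin{proof}
Let $\chi_n,\chi$ be faithful normal positive functionals such that $\log\Delta_{\chi_n,\omega}\to\log\Delta_{\chi,\omega}$ in the strong resolvent sense. We claim that
\begin{equation}\label{eq:lsc}
\chi(1)\leq\liminf\chi_n(1)\,,\qquad S(\varphi\Vert\chi)\leq\liminf S(\varphi\Vert\chi_n)\ \text{ if }\ \sup\chi_n(1)<\infty\,.
\end{equation}
The first inequality is Fatou's lemma for $\chi(1)=\Vert\Delta_{\chi,\omega}^{1/2}\Omega\Vert^2$. For the second, the Connes cocycles $(D\chi_n:D\omega)_s$ converge strongly, so
\[
\Delta_{\chi_n,\varphi}^{is}\Phi=(D\chi_n:D\omega)_s\,\Delta_{\omega,\varphi}^{is}\Phi\longrightarrow\Delta_{\chi,\varphi}^{is}\Phi\,.
\]
Hence the spectral measures $\mu_n$ of $-\log\Delta_{\chi_n,\varphi}$ in $\Phi$ converge weakly to that of $-\log\Delta_{\chi,\varphi}$. Their negative tails are uniformly integrable, since $\int e^{-x}d\mu_n\leq\chi_n(1)$. Fatou's lemma for the positive tails proves the claim.

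Put $h_n=\min(h,n)$. We use that convergence on a common core implies strong resolvent convergence. The functionals $\psi_0^{-h_n}$ are uniformly bounded and $K_0+h_n\to K_1$ on $\D$. So \eqref{eq:lsc} gives $S(\varphi\Vert\psi_1)\leq S(\varphi\Vert\psi_0)+\varphi(h)$.

For $m\geq n$ we have $\psi_0^{h_n-h_m}(1)\leq1$, and $K_0+h_m-h_n\to K_1-h_n$ on $\D$ as $m\to\infty$. Hence $\psi_1^{h_n}(1)\leq1$. Since $K_1-h_n\to K_0$ on $\D$, \eqref{eq:lsc} gives $S(\varphi\Vert\psi_0)\leq\liminf\big(S(\varphi\Vert\psi_1)-\varphi(h_n)\big)$. This is the opposite inequality.
\end{proof}

A normal state $\varphi$ on $\M$ has \emph{locally finite energy} if $\varphi(T(f))<\infty$ whenever $0\leq f\in C_c^\infty(0,\infty)$. In the next lemma $f$ and $X$ are smooth and compactly supported in $(0,\infty)$.

\begin{lem}\label{lem:lin}
\begin{enumerate}[(i)]
\item If $f\geq0$, and $f>0$ on the support of $X$, then $\Theta(f,X)$ is bounded below.
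\item If $\varphi$ has locally finite energy, there is a unique linear functional $(f,X)\mapsto\varphi(\Theta(f,X))$ which equals the spectral expectation whenever $\Theta(f,X)$ is bounded below.
\item Let $f,X$ be supported in $I_0\Subset(0,\infty)$ and let $\Phi$ represent $\varphi$ on $\A(I_0)$. If $\Phi$ is in the domain of $\Theta(f,X)$, then the functional in (ii) takes the value $(\Phi|\Theta(f,X)\Phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $\gamma\in LG$ with $f\gamma'\gamma^{-1}=X$, closing the loop outside the support of $f$. By (N3), $\Theta(f,X)$ differs from $\Ad U(\gamma)T(f)$ by a constant. Now apply (N4).

(ii), (iii) Let $f_0\geq0$ be smooth and supported in $I_0$. Then $\Phi$ is in the form domain of $T(f_0)$, so it is the limit in form norm of vectors $\xi_n\in\D$. Let $(f,X)$ be supported in $\{f_0>0\}$. By (i), $\pm\Theta(f,X)\leq CT(f_0)+C'$ on $\D$ for suitable constants. Therefore $\lim_{n,m}(\xi_n|\Theta(f,X)\xi_m)$ exists, and it is linear in $(f,X)$. If $\Theta(f,X)$ is bounded below, the $\xi_n$ are Cauchy in its form norm, and the limit is the spectral expectation. If $\Phi$ is in the domain of $\Theta(f,X)$, taking the two limits one after the other gives $(\Phi|\Theta(f,X)\Phi)$. Finally, for large $C$ the pair $(f,X)=(f+Cf_0,X)-(Cf_0,0)$ is a difference of two pairs as in (i). This gives uniqueness and independence of all choices.
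\end{proof}

\subsection{Change of the reference state}

Let $\G$ be the group of products $g=\gamma\rho$, where $\rho$ is a diffeomorphism of $[0,\infty)$, $\gamma\colon[0,\infty)\to G$ is smooth, and $\rho''$ and $\gamma'$ have compact support in $(0,\infty)$. The product is defined by $\rho\gamma\rho^{-1}=\gamma\circ\rho^{-1}$. Let $\G_0$ be the subgroup on which $\rho$ is linear, and not just affine, near $\infty$.

Each $g\in\G$ extends to an element $\hat g$ of $LG\rtimes\mathrm{Diff}_+(S^1)$ which is given by an affine map and a constant loop near $0$, and likewise near $\infty$. By (N1), the automorphism $\alpha_g=\Ad U(\hat g)$ of $\M$ does not depend on the extension. We put $g^*\varphi=\varphi\circ\alpha_g$ and $\omega_g=\omega\circ\alpha_g^{-1}$, so that
\[
S(\varphi\Vert\omega_g)=S(g^*\varphi\Vert\omega)\,.
\]
By the uniqueness in Lemma \ref{lem:lin}, $g^*$ preserves locally finite energy and the laws (N3) pass to expectation values.

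With $r=\rho^{-1}$, we attach to $g$ the data
\begin{equation}\label{eq:data}
b=\rho_*u=r/r'\,,\qquad f=b-u\,,\qquad X=b\,\gamma'\gamma^{-1}\,.
\end{equation}
Then $b>0$ on $(0,\infty)$, $f$ vanishes near $0$, and $f'$ and $X$ have compact support in $(0,\infty)$. Moreover $f$ has compact support exactly when $g\in\G_0$. Solving \eqref{eq:data} for $r$ and $\gamma$ shows that every such pair $(f,X)$ occurs, with any prescribed germ of $g$ at $0$. We define
\[
E(g)=\int_0^\infty\Big(\frac c{24}f'^2+\frac\ell2|X|^2\Big)\frac{du}b\,,\qquad H(g)=2\pi\big(T(f)+J(X)\big)+E(g)\,.
\]
For $g\notin\G_0$ we treat $H(g)$ as a formal expression, on which $\G$ acts by the formulas (N3).

\begin{lem}\label{lem:coc}
For $g_1,g\in\G$ we have $H(g_1g)=H(g_1)+\alpha_{g_1}(H(g))$.
\end{lem}

\begin{proof}
It is enough to consider a path and a diffeomorphism. Let $\tilde b,\tilde f,\tilde X$ be the data of $g_1g$.

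If $g_1=\gamma_1$, then $\tilde b=b$ and $\tilde X=\gamma_1X\gamma_1^{-1}+b\gamma_1'\gamma_1^{-1}$. So
\[
|\tilde X|^2/b=|X|^2/b+2\gamma_1^{-1}\gamma_1'\cdot X+f|\gamma_1'|^2+u|\gamma_1'|^2\,,
\]
and the identity follows from (N3).

If $g_1=\rho_1$, then $\tilde b=\rho_{1*}b$ and $\tilde X=X\circ\rho_1^{-1}$, and $\int|X|^2/b$ is unchanged. With $\tau=\rho_1''/\rho_1'$ we have $\tilde f'\circ\rho_1=f'+b\tau$. Hence
\[
\int\frac{\tilde f'^2}{\tilde b}=\int\frac{(f'+b\tau)^2}b=\int\frac{f'^2}b+\int u\tau^2-2\int f\{\rho_1\}\,.
\]
The case $g=e$ gives $E(\rho_1)=\frac c{24}\int u\tau^2$, and the identity follows again from (N3).
\end{proof}

\begin{prop}\label{prop:change}
Let $\varphi$ be a normal state on $\M$ with $S(\varphi\Vert\omega)<\infty$. Then $\varphi$ has locally finite energy, and there are unique functions $p$ and $j$ in $L^2((0,\infty),u\,du)$, with values in $\R$ and $\g_0$, such that
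\begin{equation}\label{eq:pj}
\varphi(\Theta(f,X))=\int(f'p+X\cdot j)\,du
\end{equation}
for all smooth $f,X$ with compact support in $(0,\infty)$. Moreover, for every $g\in\G$,
\begin{equation}\label{eq:change}
S(\varphi\Vert\omega_g)=S(\varphi\Vert\omega)+\varphi(H(g))\,,\qquad\text{where }\ \varphi(H(g))=2\pi\int(f'p+X\cdot j)\,du+E(g)\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the relative modular operator.} Let $g\in\G_0$. By (N3),
\[
U(\hat g)KU(\hat g)^*=K+H(g)+H'\quad\text{on }\D\,,
\]
where $H'$ is a constant plus an operator $\Theta$ with compact support in $(-\infty,0)$. By (N2) and the Trotter formula, $v_s=e^{-is(K+H(g))}e^{isK}$ lies in $\M$. Since $e^{isH'}\in\M'$, the Trotter formula also shows that $e^{-is(K+H(g))}$ and $U(\hat g)\Delta^{is}U(\hat g)^*$ induce the same automorphisms of $\M$. These form the modular group of $\omega_g$. As $\M$ is a factor, the cocycles $v_s$ and $(D\omega_g:D\omega)_s$ differ by a character of $\R$. Thus there is $a(g)\in\R$ such that
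\begin{equation}\label{eq:mod}
-\log\Delta_{\omega_g,\omega}=K+H(g)+a(g)\,,
\end{equation}
and $\D$ is a core for this operator.

Suppose that $g$ is trivial near $0$ and $\infty$. Then we may take $U(\hat g)\in\M$, so that $\Delta_{\omega_g,\omega}=U(\hat g)\Delta U(\hat g)^*$. Also $U(\hat g)KU(\hat g)^*=K+H(g)$. For a path this is immediate from (N3). For a diffeomorphism it follows from $-2\int u\{\rho\}=\int u\tau^2+2\int\tau$ and $\int\tau=0$. For a product it follows from Lemma \ref{lem:coc}. Hence $a(g)=0$ for such $g$.

\emph{Step 2: comparison with a hotter state.} Let $f_0\in C_c^\infty(0,\infty)$ satisfy $0\leq f_0<u$, and let $\psi=\omega_{g_0}$, where $g_0\in\G_0$ has data $(-f_0,0)$. By \eqref{eq:mod}, (N4) and Lemma \ref{lem:pert},
\begin{equation}\label{eq:hot1}
S(\varphi\Vert\omega)=S(\varphi\Vert\psi)+2\pi\varphi(T(f_0))-E(g_0)-a(g_0)\,.
\end{equation}
Both entropies are nonnegative and the first is finite, so all terms are finite. In particular $\varphi$ has locally finite energy.

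Now let $g\in\G_0$ have data $(f,X)$. Take $f_0=(1-\epsilon)u\chi$, where $0<\epsilon<\inf b/u$ and $\chi$ is a cutoff equal to $1$ on the supports of $f$ and $X$. Then $\Theta(f+f_0,X)$ is bounded below by Lemma \ref{lem:lin}, and Lemma \ref{lem:pert} gives
\[
S(\varphi\Vert\omega_g)=S(\varphi\Vert\psi)+2\pi\varphi(\Theta(f+f_0,X))+E(g)+a(g)-E(g_0)-a(g_0)\,.
\]
Subtracting \eqref{eq:hot1} and using Lemma \ref{lem:lin}(ii), we obtain
\begin{equation}\label{eq:witha}
S(g^*\varphi\Vert\omega)=S(\varphi\Vert\omega)+2\pi\varphi(\Theta(f,X))+E(g)+a(g)\,,\qquad g\in\G_0\,.
\end{equation}

\emph{Step 3: the constant vanishes.} Apply \eqref{eq:witha} twice to $(g_1g_2)^*\varphi=g_2^*(g_1^*\varphi)$. By Lemma \ref{lem:coc}, $a\colon\G_0\to\R$ is a homomorphism. By Step 1, $a(g)$ depends only on the germs of $g$ at $0$ and $\infty$. Taking $\varphi=\omega$ in \eqref{eq:witha} gives $a(g)\geq-E(g)$.

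We can make $E$ small without changing the germs; similar reparametrizations are used in \cite{P2}. For a path, $\gamma_n(u)=\gamma(u^{1/n})$ has $E(\gamma_n)=E(\gamma)/n$. For a diffeomorphism $\rho(u)=u\vartheta(u)$, put $\rho_n(u)=u\vartheta(u^{1/n})$. This is a diffeomorphism for large $n$. The function $u\rho_n''/\rho_n'$ is $O(1/n)$ and is supported in $|\log u|\leq Cn$, so $E(\rho_n)=O(1/n)$. Hence $a\geq0$ on paths and on diffeomorphisms. Since $a(g^{-1})=-a(g)$, we conclude that $a=0$.

\emph{Step 4: the densities.} Put $\Vert f\Vert^2=\int f'^2du/u$. By Cauchy--Schwarz, $|f(u)|\leq u\Vert f\Vert/\sqrt2$. If $\Vert f\Vert^2\leq1/2$, then $u\pm f\geq u/2$. The left side of \eqref{eq:witha} is nonnegative, so the data $(\pm f,0)$ and $(0,\pm X)$ give
\[
2\pi|\varphi(T(f))|\leq S(\varphi\Vert\omega)+\frac c{24}\,,\qquad2\pi|\varphi(J(X))|\leq S(\varphi\Vert\omega)+\frac\ell2\int|X|^2\frac{du}u\,.
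\]
The Riesz theorem now yields \eqref{eq:pj}. The function $p$ is unique because nonzero constants are not in $L^2(u\,du)$. This proves \eqref{eq:change} for $g\in\G_0$.

\emph{Step 5: general $g$.} Let $g\in\G$ have data $(f,X)$. Put $f_n(u)=f(u)\chi(u/n)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $f$ is eventually constant, $\Vert f_n-f\Vert\to0$. For large $n$, let $g_n\in\G_0$ have data $(f_n,X)$ and the same germ at $0$ as $g$. Then $\omega_{g_n}=\omega_g$ on $\A(0,n)$, so
\[
S_{\A(0,n)}(\varphi\Vert\omega_g)\leq S(\varphi\Vert\omega_{g_n})=S(\varphi\Vert\omega)+\varphi(H(g_n))\,.
\]
In the limit we get $S(g^*\varphi\Vert\omega)\leq S(\varphi\Vert\omega)+\varphi(H(g))$. In particular $g^*\varphi$ has finite entropy. The same inequality for $g^*\varphi$ and $g^{-1}$ reads
\[
S(\varphi\Vert\omega)\leq S(g^*\varphi\Vert\omega)+(g^*\varphi)(H(g^{-1}))\,.
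\]
The laws (N3), which relate the expectations in $g^*\varphi$ to those in $\varphi$, extend to any eventually constant test function $f$ vanishing near $0$. Indeed, they hold for the cutoffs $f_n$, both $\Vert f_n-f\Vert$ and $\Vert\rho_*f_n-\rho_*f\Vert$ tend to $0$, and the other terms are eventually independent of $n$. So Lemma \ref{lem:coc} gives $\varphi(H(g))+(g^*\varphi)(H(g^{-1}))=0$, and both inequalities are equalities.
\end{proof}

By \eqref{eq:pj}, the energy density of $\varphi$ is the distribution $\langle T\rangle=-p'$, and $p(t)$ is the energy to the right of $t$. By translation covariance the proposition holds on every half-line $(t,\infty)$ with $t>0$. By uniqueness, its functions $p$ and $j$ are the restrictions of those above.

\subsection{The sharp QNEC}

Let $\ZZ=L^2((0,\infty),u\,du\,;\R\oplus\g_0)$. For $z=(w,y)\in\ZZ$ we put
\[
q(z)=\frac6cw^2+\frac{2\pi^2}\ell|y|^2\,,\qquad b_z(u)=\int_0^u\exp\Big(\frac{12}c\int_v^uw\Big)dv\,.
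\]
By Cauchy--Schwarz, $|\int_v^uw|\leq\Vert z\Vert_\ZZ\sqrt{\log(u/v)}$. Hence
\begin{equation}\label{eq:bz}
C^{-1}u\leq b_z(u)\leq Cu\,,
\end{equation}
with $C$ uniform on bounded subsets of $\ZZ$. Also $b_{z_n}\to b_z$ pointwise if $z_n\to z$.

To a state with $S(0)<\infty$ we attach
\[
\sigma=-S'-2\pi p\,,\qquad z_\varphi=(\sigma,j)\,,\qquad\nu_\varphi=S''-q(z_\varphi)\,du\,.
\]
Convexity gives $u|S'(u)|\leq S(0)$, so $\int uS'^2du\leq S(0)^2$. Thus $z_\varphi\in\ZZ$, and $\nu_\varphi$ is a signed measure without atoms such that $\int u\,d|\nu_\varphi|<\infty$. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\varphi$ be a locally normal state on $(0,\infty)$ with $S(0)<\infty$.
\begin{enumerate}[(i)]
\item The measure $\nu_\varphi$ is positive, that is
\[
S''\geq\frac6c\,(S'+2\pi p)^2+\frac{2\pi^2}\ell|j|^2\,.
\]
\item For every $z\in\ZZ$ there is exactly one state $\psi$ of finite relative entropy with $z_\psi=z$ and $\nu_\psi=0$. We denote it by $\omega^z$. These states are norm limits of states $\omega_g$ with $g\in\G$.
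\item If $z=z_\varphi$, then $\frac12\Vert\varphi-\omega^z\Vert^2\leq S(\varphi\Vert\omega^z)\leq\int b_z\,d\nu_\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $z=(w,y)$ be smooth with compact support in $(0,\infty)$. Define $g=\gamma r^{-1}\in\G$, trivial near $0$, by
\[
r''/r'=-\frac{12}cw\,,\qquad\gamma'\gamma^{-1}=-\frac{2\pi}\ell y\,,
\]
and put $\omega^z=\omega_g$. The data of $g$ are $b=b_z$, $f'=\frac{12}cwb$ and $X=-\frac{2\pi}\ell by$. By Lemma \ref{lem:decay}, $S(0)=\int u\,S''(du)$ and $-\int f'S'du=\int f\,S''(du)$. Therefore
\[
S(0)+2\pi\int f'p\,du=\int b\,S''(du)-\int f'\sigma\,du\,.
\]
We insert this in \eqref{eq:change} and complete the squares. The result is
\begin{equation}\label{eq:master}
S(\varphi\Vert\omega^z)=\int_0^\infty b_z\,d\mu\,,\qquad\mu=\nu_\varphi+q(z_\varphi-z)\,du\,.
\end{equation}

(i) Fix $0<t_1<t_2$, and let $z$ as above be supported in $(t_1,t_2)$. We claim that
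\begin{equation}\label{eq:cuts}
S_{\A(t,\infty)}(\varphi\Vert\omega_g)=\int_t^\infty\frac{r(u)-r(t)}{r'(u)}\,d\mu(u)\qquad\text{for }t\in[0,t_1]\cup[t_2,\infty)\,.
\end{equation}
For $t\leq t_1$ this is \eqref{eq:master} on the half-line $(t,\infty)$. For $t\geq t_2$, the map $r$ is affine and $\gamma$ is constant on $(t,\infty)$. So $\omega_g=\omega$ on $\A(t,\infty)$, and $\mu=S''$ on $(t,\infty)$. In this case \eqref{eq:cuts} is Lemma \ref{lem:decay}.

The left side of \eqref{eq:cuts} equals $S_{\A(r(t),\infty)}(g^*\varphi\Vert\omega)$. By Theorem \ref{thm:F} applied to $g^*\varphi$, it is a convex function of $r(t)$ on the whole half-line. By \eqref{eq:cuts}, its left derivative at $r(t_1)$ is $-\int_{t_1}^\infty d\mu/r'$ and its right derivative at $r(t_2)$ is $-\int_{t_2}^\infty d\mu/r'$. Convexity gives
\[
\int_{t_1}^{t_2}\exp\Big(\frac{12}c\int_{t_1}^uw\Big)\big(d\nu_\varphi+q(z_\varphi-z)\,du\big)\geq0\,.
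\]
Now let $z\to z_\varphi$ in $L^2(t_1,t_2)$. The exponential converges uniformly and the term containing $q$ tends to $0$. It follows that the measure $\exp(\frac{12}c\int_1^u\sigma)\,d\nu_\varphi(u)$ is nonnegative on every compact interval. Hence $\nu_\varphi\geq0$.

(ii), (iii) For smooth compactly supported $z$, the state $\omega^z=(g^{-1})^*\omega$ has finite entropy by Proposition \ref{prop:change}. Take $\varphi=\omega^z$ in \eqref{eq:master}. The left side is zero, so (i) forces $\nu_\varphi=0$ and $z_\varphi=z$.

For general $z\in\ZZ$, choose smooth compactly supported $z_n\to z$. By \eqref{eq:master} and \eqref{eq:bz},
\[
S(\omega^{z_n}\Vert\omega^{z_m})\leq C\Vert z_n-z_m\Vert_\ZZ^2\,,\qquad S(\omega^{z_n}\Vert\omega)=\int u\,q(z_n)\,du\,.
\]
So $\omega^{z_n}$ converges in norm to a state $\psi$. By lower semicontinuity, $S(\psi\Vert\omega)<\infty$ and $S(\psi\Vert\omega^{z_m})\to0$. Apply \eqref{eq:master} to $\psi$ and $z_m$, and use (i) and the lower bound in \eqref{eq:bz}. This gives $\nu_\psi=0$ and $z_\psi=z$. We put $\omega^z=\psi$.

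Finally, let $\varphi$ be any state of finite entropy with $z_\varphi=z$. Lower semicontinuity, \eqref{eq:master} and dominated convergence give
\[
S(\varphi\Vert\omega^z)\leq\lim_mS(\varphi\Vert\omega^{z_m})=\int b_z\,d\nu_\varphi\,.
\]
This proves (iii). It also shows that $\nu_\varphi=0$ implies $\varphi=\omega^z$, which is the uniqueness in (ii).
\end{proof}

To interpret the theorem, set $\Sigma(t)=2\pi\int_t^\infty(u-t)\langle T(u)\rangle du-S(t)$ when the integral converges. Then $\Sigma'=\sigma$. In every case $\sigma'=2\pi\langle T\rangle-S''$ as distributions, so (i) is equivalent to
\[
2\pi\langle T\rangle\geq\sigma'+\frac6c\sigma^2+\frac{2\pi^2}\ell|j|^2\,.
\]
By (ii), the lower bound in (i) is the largest possible one in terms of $\sigma$ and $j$.

\begin{remark}
This section used only (N1)--(N4). With the loops and the currents deleted, these properties hold for every diffeomorphism covariant conformal net with $c>0$ \cite{GF,CW,FH}. So the same proof gives, on every such net and for every state with $S(0)<\infty$, Wall's inequality $S''\geq\frac6c\sigma^2$. The states which saturate it are parametrized by $\sigma\in L^2(u\,du)$.
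\end{remark}

\section{Coherent and solitonic states}

We return to the states $\omega_\gamma$ of Section 2. The dilation vector field of $I=(t_1,t_2)$ is $\beta_I(u)=(u-t_1)(t_2-u)/(t_2-t_1)$, and that of $I=(t,\infty)$ is $\beta_I(u)=u-t$. By M\"obius covariance, a state with $S_I(\varphi\Vert\omega)<\infty$ has a current density $j\in L^2(I,\beta_I\,du)$. The next theorem uses Proposition \ref{prop:change} but not Theorem \ref{thm:F}.

\begin{thm}\label{thm:coh}
For every $\gamma\in H^{1/2}_\loc(I,G)$,
\begin{equation}\label{eq:coh}
S_I(\omega_\gamma\Vert\omega)=\begin{cases}\displaystyle\frac\ell2\int_I\beta_I\,|\gamma'|^2du&\text{if }\gamma\in H^1_\loc(I,G)\,,\\[2mm]+\infty&\text{otherwise.}\end{cases}
\end{equation}
Moreover, every locally normal state with $S_I(\varphi\Vert\omega)<\infty$ satisfies
\begin{equation}\label{eq:min}
S_I(\varphi\Vert\omega)\geq\frac{2\pi^2}\ell\int_I\beta_I\,|j|^2du\,,
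\end{equation}
with equality if and only if $\varphi=\omega_\gamma$ for some $\gamma$.
\end{thm}

\begin{proof}
By M\"obius covariance we may take $I=(0,\infty)$. Suppose first that $\gamma\in H^1_\loc$ and that $B=\gamma'\gamma^{-1}$ is in $L^2(u\,du)$. Choose smooth compactly supported $B_n\to B$ in this space, and solve $\gamma_n'=B_n\gamma_n$ with $\gamma_n(1)=\gamma(1)$. Then $\gamma_n\in\G$ and $\gamma_n\to\gamma$ in $H^1_\loc$, so $\omega_{\gamma_n}\to\omega_\gamma$ in norm on each $\A(I_0)$. By \eqref{eq:change},
\[
S(\omega_{\gamma_n}\Vert\omega)=S(\omega\Vert\omega_{\gamma_n^{-1}})=\frac\ell2\int u|B_n|^2du\,.
\]
Lower semicontinuity gives the inequality $\leq$ in \eqref{eq:coh}.

Next let $\varphi$ have finite entropy, and apply this construction to a path with $B=-\frac{2\pi}\ell j$. By \eqref{eq:change},
\[
S(\varphi\Vert\omega_{\gamma_n})=S(\varphi\Vert\omega)-\frac{2\pi^2}\ell\int u|j|^2du+\frac\ell2\int u|B_n-B|^2du\,.
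\]
Letting $n\to\infty$ proves \eqref{eq:min}. If equality holds there, then $S(\varphi\Vert\omega_{\gamma_n})\to0$, and so $\varphi=\omega_\gamma$.

It remains to prove the following: if $\gamma\in H^{1/2}_\loc$ and $\omega_\gamma$ has finite entropy, then $\gamma'=-\frac{2\pi}\ell j\gamma$ as distributions. This implies $\gamma\in H^1_\loc$, and \eqref{eq:min} then gives the inequality $\geq$ in \eqref{eq:coh}. It also shows that $\omega_\gamma$ attains equality in \eqref{eq:min}.

Fix $I_0\Subset I$. Let $\Phi=\pi(\tilde\gamma)\Omega$ represent $\omega_\gamma$ on $\A(I_0)$, as in Section 2, and let $\eta_n\in LG$ converge to $\tilde\gamma$ in $H^{1/2}$. With suitable phases, $\Phi_n=\pi(\eta_n)\Omega\to\Phi$. For smooth $X$ supported in $I_0$, (N3) gives
\[
J(X)\Phi_n=\pi(\eta_n)\big(J(\eta_n^{-1}X\eta_n)+c_n\big)\Omega\,,\qquad c_n=-\frac\ell{2\pi}\int\eta_n'\eta_n^{-1}\cdot X\,du\,.
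\]
The numbers $c_n$ converge, because $\eta_n'$ converges in $H^{-1/2}$ and $\eta_n^{-1}X$ converges in $H^{1/2}$. The current two point function gives $\Vert J(Y)\Omega\Vert\leq C\Vert Y\Vert_{H^{1/2}}$, so $J(X)\Phi_n$ is bounded. Hence $\Phi$ is in the domain of $J(X)$, and $(\Phi|J(X)\Phi)=\lim c_n$. By Lemma \ref{lem:lin}(iii), this number equals $\int X\cdot j\,du$.

Thus, for every smooth matrix valued $W$ supported in $I_0$,
\[
\int\tr\big(\gamma'\,(\gamma^{-1}W)\big)\,du=-\frac{2\pi}\ell\int\tr(jW)\,du\,,
\]
where the left side is the pairing of $H^{-1/2}$ with $H^{1/2}$. Both sides are continuous under uniformly bounded convergence in $H^{1/2}$. By mollification the identity extends to $W=\gamma Z$, with $Z$ smooth and supported in $I_0$. This is the required equation.
\end{proof}

No condition is imposed on $\gamma$ at the ends of $I$, so the theorem includes the solitonic states given by loops with a discontinuity at $\infty$. On the half-line, Lemma \ref{lem:decay} and the equality case of \eqref{eq:min} show that the coherent states of finite entropy are exactly the states $\omega^{(0,j)}$ of Theorem \ref{thm:main}.

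\begin{cor}
Let $\gamma\in H^{1/2}_\loc(\R,G)$, and let $S(t)$ be the relative entropy \eqref{eq:S} of $\omega_\gamma$. If $S(t_0)<\infty$, then $S''=\frac\ell2|\gamma'|^2$ on $(t_0,\infty)$. If $\gamma$ is of class $H^1$ on $(-R,R)$, the Bekenstein Bound holds in the form
\[
S_{(-R,R)}(\omega_\gamma\Vert\omega)\leq\pi RE_R\,,\qquad E_R=\frac\ell{4\pi}\int_{-R}^R|\gamma'|^2du\,,
\]
and the constant $\pi$ is optimal.
\end{cor}

\begin{proof}
Differentiate \eqref{eq:coh} twice for the first statement. For the second, $\beta_{(-R,R)}\leq R/2$ with equality at $u=0$, and $\gamma'$ can be concentrated near that point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Araki, \emph{Relative entropy for states of von Neumann algebras II}, Publ. RIMS 13 (1977), 173--192.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Degree theory and BMO; Part I: Compact manifolds without boundaries}, Selecta Math. 1 (1995), 197--263.

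\bibitem{CW} S. Carpi, M. Weiner, \emph{On the uniqueness of diffeomorphism symmetry in conformal field theory}, Commun. Math. Phys. 258 (2005), 203--221.

\bibitem{Cas} H. Casini, \emph{Relative entropy and the Bekenstein bound}, Class. Quantum Grav. 25 (2008), 205021.

\bibitem{CF} F. Ceyhan, T. Faulkner, \emph{Recovering the QNEC from the ANEC}, Commun. Math. Phys. 377 (2020), 999--1045.

\bibitem{D} M. J. Donald, \emph{Relative Hamiltonians which are not bounded from above}, J. Funct. Anal. 91 (1990), 143--173.

\bibitem{EG} C. Ecker, D. Grumiller, W. van der Schee, M. M. Sheikh-Jabbari, P. Stanzer, \emph{Quantum null energy condition and its (non)saturation in 2d CFTs}, SciPost Phys. 6 (2019), 036.

\bibitem{F} T. Faulkner, \emph{Proof of the QNEC, without assumptions and under a weight}, arXiv:2611.11920.

\bibitem{FH} C. J. Fewster, S. Hollands, \emph{Quantum energy inequalities in two-dimensional conformal field theory}, Rev. Math. Phys. 17 (2005), 577--612.

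\bibitem{GF} F. Gabbiani, J. Fr\"ohlich, \emph{Operator algebras and conformal field theory}, Commun. Math. Phys. 155 (1993), 569--640.

\bibitem{GW} R. Goodman, N. R. Wallach, \emph{Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle}, J. Reine Angew. Math. 347 (1984), 69--133.

\bibitem{H} S. Hollands, \emph{Relative entropy for coherent states in chiral CFT}, Lett. Math. Phys. 110 (2020), 713--733.

\bibitem{HL} S. Hollands, R. Longo, \emph{A new proof of the QNEC}, arXiv:2503.04651.

\bibitem{KD} S. Karmoudi, M. Daoud, \emph{Sharp null-energy lower bounds for Page-like entropy excursions in two-dimensional conformal field theory}, arXiv:2610.03576.

\bibitem{KL} J. Koeller, S. Leichenauer, \emph{Holographic proof of the quantum null energy condition}, Phys. Rev. D 94 (2016), 024026.

\bibitem{L} R. Longo, \emph{Entropy distribution of localised states}, Commun. Math. Phys. 373 (2020), 473--505.

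\bibitem{OP} M. Ohya, D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{P1} L. Panebianco, \emph{A formula for the relative entropy in chiral CFT}, Lett. Math. Phys. 110 (2020), 2363--2381.

\bibitem{P2} L. Panebianco, \emph{Loop groups and QNEC}, arXiv:2011.10491 (November 2020); revised version in Commun. Math. Phys. 387 (2021), 397--426.

\bibitem{Pi} D. Pickrell, \emph{Heat kernels and critical limits}, arXiv:0711.0410.

\bibitem{PS} A. Pressley, G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{TL} V. Toledano Laredo, \emph{Integrating unitary representations of infinite-dimensional Lie groups}, J. Funct. Anal. 161 (1999), 478--508.

\bibitem{W} A. C. Wall, \emph{Testing the generalized second law in $1+1$ dimensional conformal vacuum: an argument for the causal horizon}, Phys. Rev. D 85 (2012), 024015.

\bibitem{Wa} A. Wassermann, \emph{Operator algebras and conformal field theory III}, Invent. Math. 133 (1998), 467--538.

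\end{thebibliography}

\end{document}
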